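\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\conc}{\mathsf{C}}

\title{The number of Pauli settings in compressed sensing tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compressed sensing tomography reconstructs a low-rank state of $n$ qubits from incomplete data. Its classical guarantees concern isolated Pauli observables and require at least of order $2^n$ of them. Experiments instead sample Pauli settings, each of which returns a block of $2^n$ observables. We determine how many of the $3^n$ settings are needed. Every fixed pure state, and more generally every state of bounded rank, is recovered exactly by a semidefinite program from $O(n(3/2)^n)$ uniformly random settings. Conversely, every non-adaptive choice of settings needs $\Omega((3/2)^n)$ of them, whatever the decoder. The optimal exponential rate remains $3/2$ for all ranks $2^{o(n)}$. The proof runs a golfing scheme on blocks of measurements and evaluates the relevant block coherence through a monogamy inequality for entanglement. The same analysis shows that $O(rn)$ random Clifford bases determine a state of rank $r$, which is sharp for $r\le 2^{n/2}$.
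\end{abstract}

\section{Introduction}

Quantum state tomography identifies a density matrix $\rho$ of size $d=2^n$ from measurement statistics. Its compressed version \cite{GLFBE10}, as carried out in the laboratory, has three features.
\begin{itemize}
\item \textbf{Low rank:} the state has rank $r\ll d$, so it depends on about $2rd$ real parameters.
\item \textbf{Local measurements:} a \emph{Pauli setting} assigns one of the three Pauli matrices to each qubit. Repeated measurements in a setting $b$ give a probability distribution $p_b(\rho)$ on $\{-1,1\}^n$. Full tomography uses all $3^n$ settings.
\item \textbf{Convex reconstruction:} given only $m$ settings $b_1,\dots,b_m$, one solves
\begin{equation}\label{eq:sdp}
\text{find }\hat\rho\succeq0\quad\text{such that}\quad p_{b_i}(\hat\rho)=p_{b_i}(\rho),\qquad i=1,\dots,m,
\end{equation}
or a least-squares version of this problem.
\end{itemize}

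The theorems behind the method \cite{GLFBE10,Gro11,Liu11} state that $r2^n\,\mathrm{poly}(n)$ independent Pauli expectation values determine $\rho$. One setting per expectation value is enough, so this also bounds the number of settings. To our knowledge it is the best bound available for arbitrary states, even pure ones. It keeps a single number out of the $2^n$ that a setting provides, and by parameter counting no analysis of this kind can go below the order $r2^n$.

Experiments keep all the data. In \cite{Rio17}, a seven-qubit state is reconstructed from $127$ of the $2187$ settings; see also \cite{Ste17} and the simulations of \cite{AKG16}. The observables acquired in this way are strongly dependent, and the theory above does not say what is gained by using them. This leaves a basic question: how many Pauli settings does compressed sensing tomography need?

\paragraph{Contributions}
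For bounded rank we answer this question up to one factor $n=\log_2d$. The number of settings is
\[
\text{at least}\quad \tfrac14\,r\,(3/2)^n\qquad\text{and at most}\quad C_r\,n\,(3/2)^n .
\]
The upper bound holds for every fixed state, with uniformly random settings and the decoder \eqref{eq:sdp}. The lower bound holds for every non-adaptive design and every decoder. Thus the correct power of the dimension is $d^{\log_2(3/2)}\approx d^{0.585}$. This exponent persists whenever $\log r=o(n)$. For arbitrary rank we prove that $O(rn\,1.708^n)$ settings suffice.

\paragraph{Related work}
Bigot, Boyer and Weiss \cite{BBW13} met a similar mismatch between theory and acquisition in the recovery of sparse vectors. Their idea is to take a whole block of measurements as the unit of randomness, to run the golfing scheme of Gross \cite{Gro11} on groups of blocks, and to bound the number of blocks by a coherence that depends on the support. We carry this idea over to tomography, where a block is a setting. Most of the work lies in finding a suitable coherence and evaluating it. Further comparisons and credits are in Section \ref{sec:previous}.

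\paragraph{Outline of the paper}
Section \ref{sec:prelim} sets up the model and defines the block coherence. Section \ref{sec:main} contains the recovery guarantees, and Section \ref{sec:sharp} the matching lower bounds. Section \ref{sec:outlook} lists what remains open. The proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The trace, Frobenius and operator norms of a matrix are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$, and $\langle X,Y\rangle=\tr(X^*Y)$. A \emph{state} is a positive semidefinite matrix of trace one. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$. We set $\sigma_0=I$ and $c\cdot\sigma=\sum_{j=1}^3c_j\sigma_j$; the dot product is bilinear also for complex vectors.

Let $P$ be an orthogonal projector of rank $r\ge1$ on $\C^d$ and let $Q=I-P$. For Hermitian $X$ we write $X_T=X-QXQ$, and $T$ is the real space of all such matrices. We use the pair of dual cones
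\[
\Cc_P=\{X=X^*:\ QXQ\succeq0\},\qquad \Cc_P^*=\{Z\succeq0:\ PZ=0\}.
\]
If $\rho,\hat\rho$ are states and $P\rho=\rho$, then $\hat\rho-\rho\in\Cc_P$. Every matrix in $\Cc_P$ has at most $r$ negative eigenvalues.

\subsection{Main assumptions}

A \emph{setting} $b$ is an orthonormal basis of $\C^d$, with rank-one projectors $(E_{b,s})_s$. It returns the block $p_b(X)=(\tr E_{b,s}X)_s$. The settings $b_1,\dots,b_m$ are drawn independently from a finitely supported law $\nu$. The misfit of a matrix is
\[
\Delta(X)=\sum_{i=1}^m\sum_s|\tr E_{b_i,s}X| .
\]
For $y=(b,s)$ with $\nu(b)>0$ we put $M_y=\nu(b)E_{b,s}$, so that $\sum_yM_y=I$.

\begin{definition}\label{def:gamma}
For a positive definite state $\tau$ and a matrix $X$, let
\[
\chi_\tau(X)^2=\sum_y\frac{|\tr M_yX|^2}{\tr M_y\tau}.
\]
The \emph{block coherence} $\gamma(P)$ is the smallest number such that
\[
\|X\|_2^2\le\gamma(P)\,\chi_\tau(X)^2
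\]
for all $X\in\Cc_P$ and all positive definite states $\tau$.
\end{definition}

The quantity $\chi_\tau(X)^2$ is the Fisher information of one random measurement at $\tau$ in the direction $X$. A small coherence means that every direction allowed by positivity is visible, whatever the background state. Taking $X=\tau$ close to a pure state shows that $\gamma(P)\ge1$.

\subsection{Application examples}

\subsubsection{Pauli settings}
Here $\nu$ is uniform on $\{1,2,3\}^n$, $s\in\{-1,1\}^n$ and
\[
E_{b,s}=\bigotimes_{i=1}^n\frac{I+s_i\sigma_{b_i}}2 .
\]
The block $p_b(\rho)$ is equivalent to the expectations of the $2^n$ Pauli strings whose $i$-th letter is $I$ or $\sigma_{b_i}$. A string with $k$ identity letters belongs to $3^k$ blocks. In the terminology of \cite{BBW13}, these are overlapping blocks of an orthogonal transform.

\subsubsection{Clifford bases}
Here $b$ is the image of the computational basis under a uniformly random Clifford unitary. A block is equivalent to the expectations of a maximal commuting family of Pauli strings. Such bases generally require entangling gates.

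\section{Main result}\label{sec:main}

For $1\le r\le d$, put $\ell=1+\frac12\ln r$ and
\begin{equation}\label{eq:K}
K(n,r)=\min\Big\{\,2\Big(\frac32\Big)^{n}\big(1+\min\{\ell,n/\ell\}\big)^{c_0\ell},\ \ \Big(1+\frac1{\sqrt2}\Big)^{n}\Big\},
\end{equation}
where $c_0$ is an absolute constant. Our proof gives $c_0=1152$, which we have not tried to optimize. For moderate $n$ the second term is the smaller one.

\begin{theorem}\label{thm:pauli}
Let $\rho$ be a state of $n$ qubits of rank at most $r$, and let $\varepsilon\in(0,1)$. Draw
\[
m\ge c\,r\,n\,K(n,r)\ln(2/\varepsilon)
\]
Pauli settings independently and uniformly, where $c$ is an absolute constant. With probability at least $1-\varepsilon$, the only solution of \eqref{eq:sdp} is $\rho$.
\end{theorem}

For fixed $\varepsilon$, the bound is $O(n(3/2)^n)$ for pure states and $C_r\,n(3/2)^n$ in general, with $C_r=r^{O(\log\log r)}$ as $r\to\infty$. There is no assumption on the eigenvalues or eigenvectors of $\rho$. The theorem follows from the next two statements, applied to any $P$ of rank $r$ with $P\rho=\rho$. The first holds for every law $\nu$.

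\begin{theorem}\label{thm:general}
Let $P$ have rank $r$ and let $m\ge c\,r\,n\,\gamma(P)\ln(2/\varepsilon)$. With probability at least $1-\varepsilon$, all states $\rho,\hat\rho$ with $P\rho=\rho$ satisfy
\begin{equation}\label{eq:stable}
\tr(Q\hat\rho)\le\Delta(\hat\rho-\rho)\qquad\text{and}\qquad\|\hat\rho-\rho\|_2\le5d^2\,\Delta(\hat\rho-\rho).
\end{equation}
\end{theorem}

\begin{proposition}\label{prop:gamma}
For Pauli settings, every Hermitian $X$ with at most $r$ negative eigenvalues satisfies
\[
\|X\|_2^2\le K(n,r)\,\chi_\tau(X)^2
\]
for every positive definite state $\tau$. In particular, $\gamma(P)\le K(n,r)$ if $P$ has rank $r$.
\end{proposition}

These are proved in Sections \ref{sec:proofgeneral} and \ref{sec:proofgamma}. For the proposition we measure the qubits one at a time, which never increases the number of negative eigenvalues. If the current matrix has a large trace, it is detected at once. Otherwise its trace norm is $O(\sqrt r)$ times its Frobenius norm. Seen as a state shared between row qubits and column qubits, it then carries little entanglement.

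Measuring qubit $i$ keeps, in a weighted sense, a fraction $\frac23(1-\conc_i^2/2)$ of the squared norm. Here $\conc_i$ is the concurrence between row qubit $i$ and column qubit $i$. A monogamy inequality shows that some qubit has $\conc_i=O_r(1/j)$ when $j$ qubits remain. The losses beyond the factor $2/3$ are therefore summable.

\begin{remark}[Noisy data]
For a pure state $\rho=\psi\psi^*$, the first inequality in \eqref{eq:stable} reads $1-\psi^*\hat\rho\psi\le\Delta(\hat\rho-\rho)$. If the data have total $\ell_1$ error at most $\eta$, any state that fits them to within $\eta$ has fidelity at least $1-2\eta$ with $\psi$.
\end{remark}

Proposition \ref{prop:gamma} also applies when each setting is used on a single copy of the state.

\begin{corollary}\label{cor:cert}
Let $\eta\in(0,1]$. Measure $O((3/2)^n/\eta^2)$ copies of an unknown state $\rho$, each in an independent uniform Pauli setting. For every unit vector $\psi$, there is a test on the outcomes that distinguishes $\rho=\psi\psi^*$ from $\psi^*\rho\psi\le1-\eta$ with probability at least $3/4$.
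\end{corollary}

\section{Sharpness of the main result}\label{sec:sharp}

\subsection{The case of Pauli settings}

Since a setting returns $2^n$ numbers, one might hope that $r\,\mathrm{poly}(n)$ settings are enough. As with the separable transforms of \cite{BBW13}, the tensor structure of the blocks prevents this. The two states $(|0\cdots0\rangle\pm|1\cdots1\rangle)/\sqrt2$ give the same data as soon as one qubit is measured along $\sigma_3$, so at most a fraction $(2/3)^n$ of the settings can separate them.

Call a \emph{scheme} a random list of $m$ Pauli settings, with an arbitrary joint law that does not depend on the state, together with an arbitrary decoder. Let $m^\star(n,r)$ be the least $m$ for which some scheme recovers each state of rank at most $r$ with probability at least $3/4$.

\begin{proposition}\label{prop:lower}
For $1\le r\le2^n$, one has $m^\star(n,r)\ge\frac14\,r\,(3/2)^n$.
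\end{proposition}

Together with Theorem \ref{thm:pauli} this gives the following answer to our question.

\begin{corollary}\label{cor:rate}
For every fixed $r$ and all $n\ge\log_2r$,
\[
\tfrac14\,r\,(3/2)^n\le m^\star(n,r)\le C_r\,n\,(3/2)^n .
\]
For a sequence of ranks $r_n$, one has $m^\star(n,r_n)^{1/n}\to3/2$ if and only if $\ln r_n=o(n)$.
\end{corollary}

Indeed, $\ell=o(n)$ implies $\ell\ln(1+n/\ell)=o(n)$. The proof of Proposition \ref{prop:lower} also shows that Corollary \ref{cor:cert} is optimal up to a constant factor, for fixed $\eta$, among non-adaptive Pauli measurements chosen independently of $\psi$.

\subsection{The case of Clifford bases}

The next example shows that neither the factor $r$ nor the factor $n$ can be removed from Theorem \ref{thm:general}.

\begin{proposition}\label{prop:clifford}
For Clifford bases, $\gamma(P)\le4$ for every $P$. Hence $O(rn\ln(2/\varepsilon))$ random Clifford bases determine a fixed state of rank $r$ with probability at least $1-\varepsilon$. Conversely, if $r<d$ is a power of two, there is a state of rank $r$ that is the only solution of \eqref{eq:sdp} with probability at most $m/(r\log_2(d/r))$.
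\end{proposition}

\subsection{Relation to previous work}\label{sec:previous}

Few settings were known to suffice in two other situations. The first is that of entangled bases. A bounded number of Haar-random bases determines a pure state \cite{Vor13}, and Cho and Kim \cite{CK26} reconstruct pure states from a number of shallow Clifford settings that is polylogarithmic in $d$. The guarantees of \cite{KZG16} for rank $r$ concern isolated Clifford projectors. The second situation is that of generic states: $O(n)$ Pauli settings determine almost all pure states \cite{VD23}. By Proposition \ref{prop:lower}, this cannot extend to all pure states. The covering of Pauli observables by settings is studied in \cite{CSBB26}.

For certification, direct fidelity estimation \cite{FL11} uses of order $2^n$ copies in the worst case. Polynomially many copies suffice for almost all targets \cite{HPS24}, and for all targets if the single-qubit measurements are adaptive and depend on the target \cite{GHO25}. Corollary \ref{cor:cert} covers all targets with measurements that are fixed in advance.

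Our coherence differs from that of \cite{BBW13} in two respects. First, we do not normalize the blocks to make them isotropic. For Pauli settings, that normalization gives the classical shadow estimator of \cite{HKP20}, whose second moment reaches $(13/8)^n$ on $(uv^*)^{\otimes n}$ for unit vectors with $|u^*v|=1/2$. We optimize over estimators instead, in the spirit of \cite{DP07}. Second, we allow the estimator a bias in $\Cc_P^*$. Such a bias only improves the certificate, and it is what restricts Definition \ref{def:gamma} to matrices with few negative eigenvalues.

Several other tools are borrowed. Golfing with groups of unequal size appears in \cite{CP11}. That positivity can replace norm minimization was observed in \cite{DH14,KKD15}. Monogamy of the concurrence goes back to \cite{CKW00}. The method of proving monogamy by successive local measurements follows \cite{BH13}; we use a Schatten norm in place of mutual information. The states behind our lower bound are the familiar exceptions to determination by marginals \cite{WL08}.

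\section{Outlook}\label{sec:outlook}

We have shown that the number of Pauli settings needed to recover a state of subexponential rank grows at the rate $3/2$ per qubit, and that uniform sampling with a convex decoder attains this rate.

Some questions are not settled here. For bounded rank, a factor $n$ separates our bounds. For exponentially large rank we do not know the exact rate, and it is natural to ask whether $r(3/2)^n\,\mathrm{poly}(n)$ settings always suffice. Our guarantee is also non-uniform: the random settings work for a fixed support with high probability, and we do not claim that one list of this size works for all pure states at once. Finally, our constants are far too large to predict the behaviour of experiments on a few qubits.

\appendix

\section{Bernstein's inequality and the concurrence}

\begin{theorem}[{\cite[Theorem 6.1.1]{Tro15}}]\label{thm:bern}
Let $F$ be a sum of independent centered Hermitian $d\times d$ matrices of operator norm at most $B$, and suppose that $\|\E F^2\|_\infty\le v$. Then
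\[
\E\|F\|_\infty\le\sqrt{2v\ln(2d)}+\tfrac13B\ln(2d).
\]
\end{theorem}

We identify a $2\times2$ matrix $x$ with a vector $|x\rangle\in\C^2\otimes\C^2$. The \emph{concurrence} $\conc(\omega)\in[0,1]$ of a two-qubit state is the minimum of $\sum_k2|\det x_k|$ over all decompositions $\omega=\sum_k|x_k\rangle\langle x_k|$.

\begin{theorem}[\cite{Woo98}]\label{thm:wootters}
The concurrence is continuous and convex. Every two-qubit state $\omega$ has a decomposition in which $2|\det x_k|=\conc(\omega)\|x_k\|_2^2$ for all $k$.
\end{theorem}

For $v\in\R^4$ let $[v]=v_1^2+v_2^2+v_3^2-v_0^2$. A \emph{Lorentz matrix} is one that preserves this form. Its transpose is again a Lorentz matrix.

\begin{theorem}[\cite{VDD01,LMO06}]\label{thm:lorentz}
Let $\omega$ be a positive definite two-qubit state and let $\Theta_{jk}=\tr(\omega\,\sigma_j\otimes\sigma_k)$ for $0\le j,k\le3$. Then
\[
\Theta=L_1\diag(g_0,g_1,g_2,g_3)L_2^{\mathsf T},
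\]
where $L_1,L_2$ are Lorentz matrices and $\frac14\sum_jg_j\,\sigma_j\otimes\sigma_j$ is positive semidefinite. If $\mu_1\ge\dots\ge\mu_4$ are the eigenvalues of the latter matrix, then $\conc(\omega)=\max\{0,\mu_1-\mu_2-\mu_3-\mu_4\}$.
\end{theorem}

\section{Estimates: auxiliary results}

For a real function $h$ of $y$, write $\Ac(h)=\sum_yh(y)M_y$. The random matrix $H_b=\sum_sh(b,s)E_{b,s}$ satisfies $\E H_b=\Ac(h)$ and $\E H_b^2=\Ac(h^2)$. The first lemma turns the coherence into a bound on the variance of one block.

\begin{lemma}\label{lem:dual}
Suppose that $\gamma=\gamma(P)$ is finite. For every Hermitian $Y$ there is a function $h$ such that
\[
\Ac(h)-Y\in\Cc_P^*\qquad\text{and}\qquad\Ac(h^2)\preceq\gamma\|Y\|_2^2\,I .
\]
\end{lemma}

\begin{proof}
Fix a positive definite state $\tau$ and consider
\[
\mathcal K=\{\Ac(h)-Z:\ \tr(\tau\Ac(h^2))\le\gamma\|Y\|_2^2,\ Z\in\Cc_P^*\}.
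\]
This set is convex. It is closed, being the sum of a compact set and a closed one. Its support function is infinite outside $\Cc_P$. At $X\in\Cc_P$ it equals $\sqrt\gamma\,\|Y\|_2\,\chi_\tau(X)$, which is at least $\|Y\|_2\|X\|_2\ge\langle Y,X\rangle$. Hence $Y\in\mathcal K$.

Let $\mathcal H$ be the closed convex set of all $h$ with $\Ac(h)-Y\in\Cc_P^*$, and let $\phi(\tau)=\inf_{h\in\mathcal H}\tr(\tau\Ac(h^2))$. We have shown that $\phi(\tau)\le\gamma\|Y\|_2^2$ for positive definite states. The bound extends to all states because $(1-t)\phi(\tau)\le\phi((1-t)\tau+tI/d)$ for $0<t<1$. The function $\tr(\tau\Ac(h^2))$ is convex in $h$ and linear in $\tau$, and the set of states is compact and convex. By the minimax theorem,
\[
\inf_{h\in\mathcal H}\|\Ac(h^2)\|_\infty=\sup_\tau\phi(\tau)\le\gamma\|Y\|_2^2 .
\]
The infimum is attained, since $\|\Ac(h^2)\|_\infty\to\infty$ as $h\to\infty$.
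\end{proof}

The next lemma is the source of the constant $3/2$.

\begin{lemma}\label{lem:qubit}
Consider the Pauli settings of one qubit. For every positive definite state $\tau$ and every complex $2\times2$ matrix $x$,
\[
\|x\|_2^2\le\Big(1+\frac1{\sqrt2}\Big)\chi_\tau(x)^2\qquad\text{and}\qquad\|x\|_\infty^2\le\frac32\,\chi_\tau(x)^2 .
\]
\end{lemma}

\begin{proof}
Write $\tau=(I+t\cdot\sigma)/2$ with $|t|<1$, and $x=\sum_{j=0}^3x_j\sigma_j$. Then
\[
\chi_\tau(x)^2=\frac23\sum_{j=1}^3\sum_{s=\pm1}\frac{|x_0+sx_j|^2}{1+st_j}
=4|x_0|^2+\frac43\sum_{j=1}^3\frac{|x_j-t_jx_0|^2}{1-t_j^2}.
\]
Let $Y=aI+c\cdot\sigma$, so that $\|Y\|_2^2=2(|a|^2+|c|^2)$ and
$\tr(Yx)=2(a+c\cdot t)x_0+2\sum_jc_j(x_j-t_jx_0)$. The Cauchy--Schwarz inequality gives $|\tr(Yx)|^2\le q(Y)\chi_\tau(x)^2$, where
\[
q(Y)=|a+c\cdot t|^2+3\sum_j(1-t_j^2)|c_j|^2=|a|^2+2\,\mathrm{Re}(\bar a\,c\cdot t)+3|c|^2-c^*Nc
\]
and $N=3\diag(t_j^2)-tt^{\mathsf T}$. The matrix $N$ is positive semidefinite with trace $2|t|^2$. Thus
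\[
q(Y)\le|a|^2+2|a||c|+3|c|^2\le(2+\sqrt2)(|a|^2+|c|^2),
\]
which proves the first inequality.

For the second, it suffices to show that $q(Y)\le\frac32\|Y\|_2^2$ when $Y$ has rank one. In that case $a^2=\sum_jc_j^2$. After multiplying $Y$ by a nonzero scalar, we may assume that $0\le a\le1$ and $c=e_1+i\sqrt{1-a^2}\,e_2$ for some orthonormal basis $e_1,e_2,e_3$ of $\R^3$. With $N_k=e_k^{\mathsf T}Ne_k$,
\[
\tfrac32\|Y\|_2^2-q(Y)=(2-N_2)\,a^2-2(t\cdot e_1)\,a+N_1+N_2 .
\]
Both $2-N_2$ and $N_1+N_2$ are nonnegative, so it remains to check that
\begin{equation}\label{eq:disc}
(t\cdot e_1)^2\le(2-N_2)(N_1+N_2)\qquad\text{for }|t|\le1 .
\end{equation}
Since $N$ is quadratic in $t$, the case $|t|=1$ implies the others.

Let $|t|=1$ and $R=2I-N$, so that $0\preceq R\preceq2I$ and $\tr R=4$. Put $S_2=\sum_{j<k}t_j^2t_k^2$ and $S_3=t_1^2t_2^2t_3^2$. As $R=\diag(2-3t_j^2)+tt^{\mathsf T}$, we find
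\[
\det R=(-4+18S_2-27S_3)+(4-12S_2+27S_3)=6S_2,\qquad t^{\mathsf T}Rt=3-3\sum_jt_j^4=6S_2 .
\]
Let $J$ be the antisymmetric matrix defined by $Jv=t\times v$. The Hermitian matrix $R+iJ$ has determinant $\det R-t^{\mathsf T}Rt=0$. Its trace is $4$, and the trace of its square is $\tr R^2+2\le10$. So one eigenvalue is zero, and the other two have sum $4$ and product at least $3$. Hence $R+iJ\succeq0$. Its principal minor on $e_2,e_3$ gives
\[
(2-N_2)(2-N_3)\ge(e_2^{\mathsf T}Je_3)^2=(t\cdot e_1)^2 .
\]
This is \eqref{eq:disc}, because $2-N_3=N_1+N_2$.
\end{proof}

For a two-qubit state $\omega$, let $\delta(\omega)$ be the largest covariance between an observable $e\cdot\sigma$ of the first qubit and an observable $f\cdot\sigma$ of the second, over unit vectors $e,f\in\R^3$.

\begin{lemma}\label{lem:cov}
Every two-qubit state satisfies $\conc(\omega)\le\delta(\omega)$.
\end{lemma}

\begin{proof}
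By continuity we may assume that $\omega$ is positive definite and apply Theorem \ref{thm:lorentz}. For $j\ge1$, the number $g_j$ is, up to sign, $\mu_1$ plus one of the other eigenvalues minus the remaining two. Hence $|g_j|\ge\conc(\omega)$.

Choose a unit vector $f\in\R^3$ such that $v=(0,f)$ satisfies the two linear conditions $(\Theta v)_0=0$ and $(L_2^{\mathsf T}v)_0=0$. The vector $w=L_2^{\mathsf T}v$ has $w_0=0$ and $[w]=1$, so
\[
[\Theta v]=\sum_{j\ge1}g_j^2w_j^2\ge\conc(\omega)^2 .
\]
The condition $(\Theta v)_0=0$ says that $f\cdot\sigma$ has mean zero. Therefore $(\Theta v)_j$ is the covariance of $\sigma_j$ and $f\cdot\sigma$ for $j\ge1$, and $[\Theta v]\le\delta(\omega)^2$.
\end{proof}

A $d\times d$ matrix $X$ with $\|X\|_2=1$ is a pure state of $n$ row qubits and $n$ column qubits. Let $\omega_i(X)$ be its reduced state on row qubit $i$ and column qubit $i$. Explicitly, if $X=\sum_{k,l}x^{kl}\otimes|k\rangle\langle l|$ with the $2\times2$ matrices $x^{kl}$ acting on qubit $i$, then
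\begin{equation}\label{eq:omega}
\omega_i(X)=\sum_{k,l}|x^{kl}\rangle\langle x^{kl}| .
\end{equation}

\begin{lemma}[Monogamy]\label{lem:mono}
Let $\ell\ge1$, $\|X\|_2=1$ and $\|X\|_1\le e^\ell$. For every $\eta\in(0,1)$,
\[
\sum_{i=1}^n\conc(\omega_i(X))\le2\eta n+\frac{64}{\eta\,(\eta^{-1/\ell}-1)} .
\]
\end{lemma}

\begin{proof}
Put $\theta=1/\ell$ and $\alpha=1-\theta/2\in[\frac12,1)$. For a matrix $W$ with $\|W\|_2=1$ and nonzero singular values $z_k$, let
\[
\Phi(W)=\tr(W^*W)^\alpha=\sum_kz_k^{2-\theta}.
\]
Then $\Phi(W)\ge1$, and H\"older's inequality gives $\Phi(X)\le\|X\|_1^\theta\le e$.

\emph{Step 1: a weak measurement.} Fix such a matrix $W$ and a qubit $i$, and let $\delta=\delta(\omega_i(W))$. Centering the optimal observables gives Hermitian matrices $A,B$ that act on qubit $i$, have operator norm at most $2$, and satisfy
\[
\tr(W^*AW)=\tr(WBW^*)=0,\qquad\|AW\|_2,\ \|WB\|_2\le1,\qquad\tr(W^*AWB)=\delta .
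\]
Let $W=U\Sigma V^*$ be a reduced singular value decomposition. Write $A_{kl}$ and $B_{kl}$ for the entries of $U^*AU$ and $V^*BV$, so that $\delta=\sum_{k,l}z_kz_lA_{kl}B_{lk}$. By the Cauchy--Schwarz inequality, either
\begin{equation}\label{eq:side}
\sum_{k,l}z_kz_l|A_{kl}|^2\ge\delta
\end{equation}
or the same holds for $B$. In the first case set $W_\pm=(I\pm A/2)^{1/2}W$, and otherwise set $W_\pm=W(I\pm B/2)^{1/2}$. The two cases are symmetric, and we treat the first.

We have $\|W_\pm\|_2=1$. Since the two matrices $I\pm A/2$ average to $I$ and act on qubit $i$ only,
\begin{equation}\label{eq:nosignal}
\omega_j(W)=\tfrac12\big(\omega_j(W_+)+\omega_j(W_-)\big)\qquad(j\ne i).
\end{equation}

\emph{Step 2: the decrease of $\Phi$.} Let $\mathcal D=\Phi(W)-\frac12(\Phi(W_+)+\Phi(W_-))$. We claim that
\begin{equation}\label{eq:drop}
\mathcal D\ge\tfrac1{32}\,(\eta^{1-\theta}-\eta)\,(\delta-2\eta).
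\end{equation}
Note that $W_\pm^*W_\pm=V(\Sigma^2\pm D)V^*$ with $D_{kl}=\frac12z_kz_lA_{kl}$. For $w>0$ put $S=\Sigma^2+wI$. The matrix $G=S^{-1/2}DS^{-1/2}$ has norm less than one, and $(I-G^2)^{-1}\succeq I+G^2$. Hence
\[
\tfrac12\big((S+D)^{-1}+(S-D)^{-1}\big)-S^{-1}\succeq S^{-1}DS^{-1}DS^{-1}.
\]
We use the representations
\[
\lambda^\alpha=c_\alpha\int_0^\infty\Big(1-\frac w{\lambda+w}\Big)w^{\alpha-1}\,dw,\qquad
\alpha\lambda^{\alpha-1}=c_\alpha\int_0^\infty\frac{w^\alpha\,dw}{(\lambda+w)^2},
\]
where $c_\alpha=\sin(\pi\alpha)/\pi$. Taking traces and then symmetrizing in $k,l$, we obtain
\[
\mathcal D\ge\sum_{k,l}|D_{kl}|^2\,c_\alpha\!\int_0^\infty\!\frac{w^\alpha\,dw}{(z_k^2+w)^2(z_l^2+w)}
=\frac\alpha8\sum_{k,l}z_k^2z_l^2|A_{kl}|^2\,\frac{z_l^{-\theta}-z_k^{-\theta}}{z_k^2-z_l^2}.
\]
The quotient is understood as a limit when $z_k=z_l$, and every term is nonnegative.

Let $x=x_{kl}\in(0,1]$ be the ratio of the smaller of $z_k,z_l$ to the larger. As the singular values are at most one,
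\[
z_kz_l\,\frac{z_l^{-\theta}-z_k^{-\theta}}{z_k^2-z_l^2}\ \ge\ \frac{x^{1-\theta}-x}{1-x^2}\ \ge\ \frac12\Big(1-\frac{1-x^{1-\theta}}{1-x}\Big).
\]
The last expression is nondecreasing in $x$, by concavity of $x^{1-\theta}$. For $x>\eta$ it is therefore at least $\frac12(\eta^{1-\theta}-\eta)$. On the other hand, the pairs with $x_{kl}\le\eta$ contribute at most
\[
\eta\sum_{k,l}(z_k^2+z_l^2)|A_{kl}|^2\le2\eta\|AW\|_2^2\le2\eta
\]
to the sum in \eqref{eq:side}. Since $\alpha\ge\frac12$, this proves \eqref{eq:drop}.

\emph{Step 3: summation.} Let $X^{(0)}=X$. For $i=1,\dots,n$, apply Step 1 to $W=X^{(i-1)}$ and qubit $i$, and let $X^{(i)}$ be $W_+$ or $W_-$ with equal probability. By \eqref{eq:nosignal}, $\omega_i(X)=\E\,\omega_i(X^{(i-1)})$. Convexity of the concurrence, Lemma \ref{lem:cov} and \eqref{eq:drop} give
\[
\conc(\omega_i(X))\le\E\,\delta(\omega_i(X^{(i-1)}))\le2\eta+\frac{32}{\eta^{1-\theta}-\eta}\,\E\big[\Phi(X^{(i-1)})-\Phi(X^{(i)})\big].
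\]
The last expectations telescope to at most $e-1<2$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:proofgeneral}

Write $\gamma=\gamma(P)$. It suffices to obtain \eqref{eq:stable} with probability at least $1/2$ from $O(rn\gamma)$ settings. Indeed, $\Delta$ increases when settings are added, so $\lceil\log_2(1/\varepsilon)\rceil$ independent repetitions give the theorem.

Put $a=240$, $u=\ln(2d)>1$ and $L=n+1$. We split the settings into $L$ groups, of sizes
\[
k_j=\big\lceil a^2r\gamma\max\{u2^{1-j},1\}\big\rceil,\qquad j=1,\dots,L .
\]
Their total is $O(rn\gamma)$.

\emph{Step 1: the golfing scheme.} Fix $Y\in T$ and set $Y_0=Y$. Suppose that $Y_{j-1}\in T$ has been built from the first $j-1$ groups, and let $w_{j-1}=\|Y_{j-1}\|_2$. Take the function $h$ given by Lemma \ref{lem:dual} for $Y_{j-1}$, and truncate it:
\[
\bar h=h\,\mathbf 1_{|h|\le\Lambda_j},\qquad\Lambda_j=a\sqrt r\,\gamma\,w_{j-1}.
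\]
Define
\[
G_j=\frac1{k_j}\sum_{b\text{ in group }j}\ \sum_s\bar h(b,s)E_{b,s},\qquad Y_j=Y_{j-1}-(G_j)_T .
\]
If $Y_{j-1}=0$, all these objects vanish and the estimates below are trivial.

We condition on the first $j-1$ groups and write $G_j=Y_{j-1}+Z_j+R_j$, with $Z_j=\Ac(h)-Y_{j-1}\in\Cc_P^*$. The remainder $R_j$ is the sum of the bias $\Ac(\bar h-h)$ and the fluctuation $F=G_j-\Ac(\bar h)$. Since $|h-\bar h|\le h^2/\Lambda_j$,
\[
\|\Ac(\bar h-h)\|_\infty\le\frac{w_{j-1}}{a\sqrt r}.
\]
The matrix $F$ is a sum of independent centered terms of norm at most $2\Lambda_j/k_j$, and
\[
\E F^2\preceq\frac{\gamma w_{j-1}^2}{k_j}\,I\preceq\frac{w_{j-1}^2}{a^2r}\,I .
\]
As $(Z_j)_T=0$, we have $Y_j=-(R_j)_T$. Hence
\begin{equation}\label{eq:contract}
\E w_j^2\le2\,\E\tr(PR_j^2)\le4w_{j-1}^2/a^2 .
\end{equation}
Theorem \ref{thm:bern} and the choice of $k_j$ also give
\begin{equation}\label{eq:leak}
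\E\|R_j\|_\infty\le\frac{w_{j-1}}{a\sqrt r}\Big(1+2^{j/2}+\frac{2^j}3\Big)\le\frac{2^{j+1}w_{j-1}}{a\sqrt r},
\qquad\frac{\Lambda_j}{k_j}\le\frac{2^{j-1}w_{j-1}}{a\sqrt r}.
\end{equation}
Set $\zeta(Y)=w_L$ and $\beta(Y)=\sum_j(\|R_j\|_\infty+\Lambda_j/k_j)$. Removing the conditioning, \eqref{eq:contract} gives $\E w_j\le120^{-j}\|Y\|_2$. With \eqref{eq:leak}, we obtain
\begin{equation}\label{eq:means}
\E\zeta(Y)\le\frac{\|Y\|_2}{120\,d^6},\qquad\E\beta(Y)\le\frac{\|Y\|_2}{24\sqrt r}.
\end{equation}

\emph{Step 2: inexact duality.} Let $G=\sum_jG_j$ and $X\in\Cc_P$, and put $\kappa=\tr(QXQ)\ge0$. Because of the truncation, $\langle G,X\rangle\le\beta(Y)\Delta(X)$. Moreover,
\[
G_T=Y-Y_L,\qquad QGQ=\sum_j(Z_j+QR_jQ)\succeq-\beta(Y)Q .
\]
Consequently, for all $X\in\Cc_P$,
\begin{equation}\label{eq:duality}
\langle Y,X\rangle\le\zeta(Y)\|X_T\|_2+\beta(Y)\big(\kappa+\Delta(X)\big).
\end{equation}

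\emph{Step 3: conclusion.} Let $\mathcal B$ consist of an orthonormal basis of $T$ and its negatives, so that $|\mathcal B|\le2d^2$. We run Step 1, with the same settings, for $Y=-P$ and for each $Y\in\mathcal B$. By \eqref{eq:means} and Markov's inequality, each of the four bounds
\[
\zeta(-P)\le\frac1{15d^2},\qquad\beta(-P)\le\frac13,\qquad\sum_{Y\in\mathcal B}\zeta(Y)\le\frac12,\qquad\sum_{Y\in\mathcal B}\beta(Y)\le d^2
\]
fails with probability at most $1/8$. Suppose that they all hold. Let $X=\hat\rho-\rho$ and $\Delta=\Delta(X)$.

Bounding each coordinate of $X_T$ by \eqref{eq:duality} and summing, we get $\|X_T\|_2\le2d^2(\kappa+\Delta)$. Since $\tr X=0$, we have $\langle-P,X\rangle=\kappa$. So \eqref{eq:duality} for $Y=-P$ gives
\[
\kappa\le\Big(\frac2{15}+\frac13\Big)(\kappa+\Delta)\le\frac12(\kappa+\Delta).
\]
Thus $\tr(Q\hat\rho)=\kappa\le\Delta$, and $\|X\|_2\le\|X_T\|_2+\kappa\le5d^2\Delta$. \qed

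\subsection{Proof of Proposition \ref{prop:gamma}}\label{sec:proofgamma}

Fix $r$. For each $j\ge0$, let $K_j$ be the best constant in $\|X\|_2^2\le K_j\chi_\tau(X)^2$. Here $X$ ranges over the Hermitian matrices on $j$ qubits with at most $r$ negative eigenvalues, and $\tau$ over the positive definite states. Clearly $K_0=1$.

\emph{Step 1: measuring one qubit.} Take such a matrix on $j\ge1$ qubits, with $\|X\|_2=1$, and fix a qubit $i$. For each of the six one-qubit matrices $M_y$, acting on qubit $i$, set
\[
X_y=\tr_i(M_yX),\qquad p_y=\tr(M_y\tau),\qquad\tau_y=\tr_i(M_y\tau)/p_y .
\]
Then $\tau_y$ is a positive definite state. The matrix $X_y$ is a positive multiple of a compression of $X$, so it has at most $r$ negative eigenvalues. Let $\tau^{(i)}$ be the reduced state of $\tau$ on qubit $i$. With the notation of \eqref{eq:omega},
\begin{equation}\label{eq:chain}
\chi_\tau(X)^2=\sum_y\frac{\chi_{\tau_y}(X_y)^2}{p_y}\ge\frac1{K_{j-1}}\sum_y\frac{\|X_y\|_2^2}{p_y}
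=\frac1{K_{j-1}}\sum_{k,l}\chi_{\tau^{(i)}}(x^{kl})^2 .
\end{equation}
The first inequality of Lemma \ref{lem:qubit} now gives $K_j\le(1+1/\sqrt2)K_{j-1}$. This proves the second bound in \eqref{eq:K}.

Since $\chi_{\tau^{(i)}}^2$ is a Hermitian form, the last sum in \eqref{eq:chain} depends only on $\omega_i(X)$. We may therefore evaluate it on the decomposition of Theorem \ref{thm:wootters}. With $\conc=\conc(\omega_i(X))$, each member $x$ of that decomposition satisfies
\[
\|x\|_\infty^2=\tfrac12\big(1+\sqrt{1-\conc^2}\big)\|x\|_2^2\ge(1-\conc^2/2)\|x\|_2^2 .
\]
By the second inequality of Lemma \ref{lem:qubit},
\begin{equation}\label{eq:onestep}
\chi_\tau(X)^2\ge\frac{2}{3K_{j-1}}\Big(1-\frac{\conc^2}2\Big)\ge\frac{2\,e^{-\conc^2}}{3K_{j-1}} .
\end{equation}

\emph{Step 2: choosing the qubit.} Recall that $e^\ell=e\sqrt r$. Let $\xi_j\in[0,1]$ be the supremum of $\min_i\conc(\omega_i(X))$ over all matrices on $j$ qubits with $\|X\|_2=1$ and $\|X\|_1\le e^\ell$. If our matrix satisfies $\|X\|_1\le e^\ell$, we apply \eqref{eq:onestep} to a qubit with $\conc\le\xi_j$.

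Suppose instead that $\|X\|_1>e\sqrt r$. The absolute values of the negative eigenvalues sum to at most $\sqrt r$, so
\[
\tr X\ge\|X\|_1-2\sqrt r>e-2>1/\sqrt2 .
\]
The Cauchy--Schwarz inequality then gives $\chi_\tau(X)^2\ge(\tr X)^2>1/2$. Combining the two cases, $K_j\le\max\{2,\frac32e^{\xi_j^2}K_{j-1}\}$, and thus
\begin{equation}\label{eq:product}
K_n\le2\Big(\frac32\Big)^n\exp\Big(\sum_{j=1}^n\xi_j^2\Big).
\end{equation}

\emph{Step 3: summing the losses.} Let $0<\eta<1/3$. By Lemma \ref{lem:mono}, $\xi_j>3\eta$ is possible only if
\[
j<N(\eta):=\frac{64}{\eta^2(\eta^{-1/\ell}-1)} .
\]
Since $\xi_j^2=\int_0^{\xi_j/3}18\eta\,d\eta$, it follows that
\[
\sum_{j=1}^n\xi_j^2\le\int_0^{1/3}18\eta\,\min\{n,N(\eta)\}\,d\eta .
\]
With the substitution $v=\ln(1/\eta)$, this integral is at most
\[
1152\int_1^\infty\frac{dv}{e^{v/\ell}-1}=-1152\,\ell\ln(1-e^{-1/\ell})\le1152\,\ell\ln(1+\ell).
\]
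We also have $N(\eta)\le64\ell/\eta^2$, and $\min\{x,x'\}\le2xx'/(x+x')$ for positive $x,x'$. So the integral is at most
\[
\int_0^1\frac{18\eta\cdot128\,n\ell}{n\eta^2+64\ell}\,d\eta=1152\,\ell\ln\Big(1+\frac n{64\ell}\Big).
\]
Inserting these two estimates in \eqref{eq:product} gives the first bound in \eqref{eq:K}. \qed

\subsection{Proof of Corollary \ref{cor:cert}}

Apply Lemma \ref{lem:dual} with $P=\psi\psi^*$ and $Y=-P$. Then $\Ac(1+h)=Q+Z$ with $Z\in\Cc_P^*$. One measurement of $\rho$ gives $y$ with probability $\tr M_y\rho$, so $1+h(y)$ has mean $\tr(\rho(Q+Z))$. This mean is zero if $\rho=P$, and at least $\eta$ if $\psi^*\rho\psi\le1-\eta$. The variance is at most $\tr(\rho\Ac(h^2))\le K(n,1)$. We compare the average over $\lceil16K(n,1)/\eta^2\rceil$ copies with $\eta/2$ and conclude by Chebyshev's inequality. \qed

\subsection{Proof of Proposition \ref{prop:lower}}

Let $k=\min\{\lfloor\log_2r\rfloor,n-1\}$, so that $r/2\le2^k\le r$. Put
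\[
X=\sigma_3^{\otimes k}\otimes\big(|0\rangle\langle1|^{\otimes(n-k)}+|1\rangle\langle0|^{\otimes(n-k)}\big).
\]
The nonzero eigenvalues of $X$ are $1$ and $-1$, each with multiplicity $2^k$. Hence $X=2^k(\rho_+-\rho_-)$ for two orthogonal states $\rho_\pm$ of rank $2^k$. The block $p_b(X)$ vanishes unless $b_i=3$ for all $i\le k$ and $b_i\ne3$ for all $i>k$.

Let $U$ be a tensor product of independent one-qubit unitaries, each of which applies a uniformly random cyclic shift to $(\sigma_1,\sigma_2,\sigma_3)$ by conjugation. A fixed setting separates $U\rho_+U^*$ from $U\rho_-U^*$ with probability at most
\[
3^{-k}(2/3)^{n-k}=2^{-k}(2/3)^n .
\]
Give the scheme the state $U\rho_\pm U^*$ with a uniformly random sign. If none of its settings separates the two states, the data do not depend on the sign. Its success probability is therefore at most $\frac12+\frac12m2^{-k}(2/3)^n$. For this to reach $3/4$, we need $m\ge2^{k-1}(3/2)^n\ge\frac14r(3/2)^n$.

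The argument remains valid if $U$ is revealed after the settings are chosen. With $k=0$, this gives the lower bound for certification stated in Section \ref{sec:sharp}. \qed

\subsection{Proof of Proposition \ref{prop:clifford}}

A uniform vector $\phi$ of a random Clifford basis is a uniform stabilizer state. The first three moments of $\phi\phi^*$ agree with those of a Haar-random vector \cite{KG15}. For Hermitian $X\neq0$, put $q=\tr X^2+(\tr X)^2$. Then $\E(\phi^*X\phi)^2=q/(d(d+1))$ and
\[
\E\big[(\phi^*X\phi)^2\,\phi^*\tau\phi\big]=\frac{q+2\tr X\,\tr(X\tau)+2\tr(X^2\tau)}{d(d+1)(d+2)}\le\frac{4q}{d(d+1)(d+2)} .
\]
By the Cauchy--Schwarz inequality,
\[
\chi_\tau(X)^2=d\,\E\frac{(\phi^*X\phi)^2}{\phi^*\tau\phi}\ge\frac{(d+2)\,q}{4(d+1)}\ge\frac{\|X\|_2^2}4 .
\]
So $\gamma(P)\le4$, and Theorem \ref{thm:general} applies.

For the converse, let $r=2^k$ and $\rho_z=r^{-1}I_r\otimes|z\rangle\langle z|$ for $z\in\mathbb F_2^{n-k}$. The Pauli expansions of these states involve only the strings
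\[
I_r\otimes\sigma_3^{v_1}\otimes\cdots\otimes\sigma_3^{v_{n-k}},\qquad v\in\mathbb F_2^{n-k},
\]
whose expectations are $(-1)^{v\cdot z}$. A random Clifford basis measures a given non-identity string with probability $1/(d+1)$. The expected number of nonzero $v$ measured by $m$ bases is thus at most $m/r$. If fewer than $n-k$ are measured, some $z\ne0$ is orthogonal to all of them, and $\rho_z$ has the same data as $\rho_0$. By Markov's inequality, $\rho_0$ is the only solution with probability at most $m/(r(n-k))$. \qed

\begin{thebibliography}{GLFBE10}

\bibitem[AKG16]{AKG16} A. Acharya, T. Kypraios and M. Gu\c{t}\u{a}. Statistically efficient tomography of low rank states with incomplete measurements. \emph{New J. Phys.} 18, 2016.

\bibitem[BBW13]{BBW13} J. Bigot, C. Boyer and P. Weiss. An analysis of blocks sampling strategies in compressed sensing. arXiv:1305.4446, 2013.

\bibitem[BH13]{BH13} F. Brand\~ao and A. Harrow. Quantum de Finetti theorems under local measurements with applications. In \emph{STOC}, 2013.

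\bibitem[CK26]{CK26} G. Cho and D. Kim. Shadow bootstrapping: nearly minimal-setting pure-state tomography with shallow Clifford measurements. arXiv:2611.06073, 2026.

\bibitem[CKW00]{CKW00} V. Coffman, J. Kundu and W. Wootters. Distributed entanglement. \emph{Phys. Rev. A} 61, 2000.

\bibitem[CP11]{CP11} E. Cand\`es and Y. Plan. A probabilistic and RIPless theory of compressed sensing. \emph{IEEE Trans. Inform. Theory} 57, 2011.

\bibitem[CSBB26]{CSBB26} K. Chandramouli, N. Siekierski, B. Bakalov and D. Baron. Covering the Pauli observables: sampling thresholds and the design effect of a measurement setting. arXiv:2611.23827, 2026.

\bibitem[DH14]{DH14} L. Demanet and P. Hand. Stable optimizationless recovery from phaseless linear measurements. \emph{J. Fourier Anal. Appl.} 20, 2014.

\bibitem[DP07]{DP07} G. M. D'Ariano and P. Perinotti. Optimal data processing for quantum measurements. \emph{Phys. Rev. Lett.} 98, 2007.

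\bibitem[FL11]{FL11} S. Flammia and Y.-K. Liu. Direct fidelity estimation from few Pauli measurements. \emph{Phys. Rev. Lett.} 106, 2011.

\bibitem[GHO25]{GHO25} M. Gupta, W. He and R. O'Donnell. Few single-qubit measurements suffice to certify any quantum state. Preprint, 2025.

\bibitem[GLFBE10]{GLFBE10} D. Gross, Y.-K. Liu, S. Flammia, S. Becker and J. Eisert. Quantum state tomography via compressed sensing. \emph{Phys. Rev. Lett.} 105, 2010.

\bibitem[Gro11]{Gro11} D. Gross. Recovering low-rank matrices from few coefficients in any basis. \emph{IEEE Trans. Inform. Theory} 57, 2011.

\bibitem[HKP20]{HKP20} H.-Y. Huang, R. Kueng and J. Preskill. Predicting many properties of a quantum system from very few measurements. \emph{Nature Physics} 16, 2020.

\bibitem[HPS24]{HPS24} H.-Y. Huang, J. Preskill and M. Soleimanifar. Certifying almost all quantum states with few single-qubit measurements. In \emph{FOCS}, 2024.

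\bibitem[KG15]{KG15} R. Kueng and D. Gross. Qubit stabilizer states are complex projective 3-designs. arXiv:1510.02767, 2015.

\bibitem[KKD15]{KKD15} A. Kalev, R. Kosut and I. Deutsch. Quantum tomography protocols with positivity are compressed sensing protocols. \emph{npj Quantum Inf.} 1, 2015.

\bibitem[KZG16]{KZG16} R. Kueng, H. Zhu and D. Gross. Low rank matrix recovery from Clifford orbits. arXiv:1610.08070, 2016.

\bibitem[Liu11]{Liu11} Y.-K. Liu. Universal low-rank matrix recovery from Pauli measurements. In \emph{NIPS}, 2011.

\bibitem[LMO06]{LMO06} J. M. Leinaas, J. Myrheim and E. Ovrum. Geometrical aspects of entanglement. \emph{Phys. Rev. A} 74, 2006.

\bibitem[Rio+17]{Rio17} C. Riofr\'io et al. Experimental quantum compressed sensing for a seven-qubit system. \emph{Nature Commun.} 8, 2017.

\bibitem[Ste+17]{Ste17} A. Steffens et al. Experimentally exploring compressed sensing quantum tomography. \emph{Quantum Sci. Technol.} 2, 2017.

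\bibitem[Tro15]{Tro15} J. Tropp. An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 2015.

\bibitem[VD23]{VD23} F. Verdeil and Y. Deville. Pure-state tomography with parallel unentangled measurements. \emph{Phys. Rev. A} 107, 2023.

\bibitem[VDD01]{VDD01} F. Verstraete, J. Dehaene and B. De Moor. Local filtering operations on two qubits. \emph{Phys. Rev. A} 64, 2001.

\bibitem[Vor13]{Vor13} V. Voroninski. Quantum tomography from few full-rank observables. arXiv:1309.7669, 2013.

\bibitem[WL08]{WL08} S. Walck and D. Lyons. Only $n$-qubit Greenberger--Horne--Zeilinger states are undetermined by their reduced density matrices. \emph{Phys. Rev. Lett.} 100, 2008.

\bibitem[Woo98]{Woo98} W. Wootters. Entanglement of formation of an arbitrary state of two qubits. \emph{Phys. Rev. Lett.} 80, 1998.

\end{thebibliography}

\end{document}
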